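\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\rho=\varrho
\let\epsilon=\varepsilon
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}

\title{A short proof of rapid mixing for Ising random cluster dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo and Jerrum that the single edge dynamics of the
random cluster model with $q=2$ mixes in polynomial time on every graph.
The spectral gap is bounded directly, by letting two independent samples exchange their edges one at a time.
\end{abstract}

\maketitle

\section{Introduction}

The Ising model places one of two spins on each vertex of a graph, and weights the outcome by a
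factor $\beta$ for every edge whose ends agree. In the ferromagnetic range $\beta>1$ it has two
classical descriptions in terms of sets of edges: the even subgraphs model, and the random cluster
model of Fortuin and Kasteleyn~\cite{FK} with $q=2$. Both matter for algorithms, because updating
one spin at a time can be exponentially slow when $\beta$ is large. Jerrum and Sinclair~\cite{JS}
used the first to approximate the partition function in polynomial time. Guo and
Jerrum~\cite{GuoJerrum} proved that the single edge dynamics of the second mixes in
$O(n^4m^2(m+\ln\epsilon^{-1}))$ steps, for fixed $\beta$, on a graph with $n$ vertices and $m$ edges.
By a comparison due to Ullrich~\cite{Ullrich}, a polynomial bound for the Swendsen-Wang
algorithm~\cite{SW} follows.

We know of three proofs of rapid mixing, all based on the coupling of Grimmett and
Janson~\cite{GrimmettJanson} between the two edge models. Guo and Jerrum build canonical paths
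through subgraphs with at most two odd vertices, lift them to a flow on random cluster
configurations, repair the distribution of the endpoints, and estimate the congestion.
Feng, Guo and Wang~\cite{FGW} simplify this, and allow external fields, by viewing the coupling as a
model with three states per edge. They analyse an auxiliary Markov chain on that model and transfer
the result by a projection argument. Most recently, Feng, Guo and Zhang~\cite{FGZ} obtained the much
better bound $\lceil 2nm\ln(2m/\epsilon)\rceil$ for heat-bath updates. They use a monotone coupling
to reduce mixing to an inequality for the covariance of an increasing function with the number of
edges. They then split this covariance into a contribution from the even subgraph and one from the
added edges, and bound the two separately.

In this paper we prove the theorem of Guo and Jerrum from one pointwise estimate.
(See Theorem~\ref{thm:main}.) Two independent random cluster configurations exchange their edges one
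at a time. For a suitable order of exchange, the pair seen on reaching any given edge takes each value
with at most $2n$ times its probability under independent sampling (Lemma~\ref{lem:exchange}).
The Cauchy-Schwarz inequality turns this into a bound on the spectral gap. There is no auxiliary
chain, no lifting or comparison step, no decomposition of the variance, and no use of monotonicity.
From graph theory we need only the size of the cycle space and the decomposition of an even subgraph
into cycles.

The ingredients come from earlier work. Our three labels are the three states of~\cite{FGW}.
Lemma~\ref{lem:count} is the count behind the Grimmett-Janson coupling, which Guo and Jerrum also
carry out with two odd vertices. Exchanging along cycles is the injective encoding of Jerrum and
Sinclair~\cite{JS}. It is related to McQuillan's winding~\cite{McQuillan} and to the switching lemma
for random currents~\cite{GHS,Aizenman}. Flipping along cycles without a congestion estimate
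already occurs in~\cite{FGZ}. What we add is the observation that, when whole labels are exchanged,
the same count applies to \emph{both} members of the intermediate pair and compares them directly with
the random cluster measure. This is what makes the other steps unnecessary.

The argument happens to replace $n^4$ by $n$ in the bound of Guo and Jerrum. It does not reach the
bound of~\cite{FGZ}, and we have preferred brevity to a better exponent.

\section{The Random Cluster model and its dynamics}\label{sec:model}

Let $G=(V,E)$ be a graph, not necessarily simple, with $n\ge2$ vertices and $m\ge1$ edges, and let
$0<p<1$. For $S\subseteq E$, let $\kappa(S)$ be the number of components of $(V,S)$.
The random cluster measure with $q=2$ is
\begin{align*}
  \pi(S):=\frac1Z\,p^{|S|}(1-p)^{m-|S|}\,2^{\kappa(S)-n},
\end{align*}
where $Z$ is the normalising constant. Since $n-|S|\le\kappa(S)\le n$, we have $Z\le1$ and
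\begin{align}
  \pi(S)\ge (p/2)^{|S|}(1-p)^{m-|S|}.
  \label{eqn:lower}
\end{align}

Write $\oplus$ for symmetric difference, and $S\oplus e$ for $S\oplus\{e\}$. The dynamics
studied in~\cite{GuoJerrum} is the Metropolis chain
\begin{align*}
  P(S,S\oplus e):=\frac1{2m}\min\left\{1,\frac{\pi(S\oplus e)}{\pi(S)}\right\}\qquad(e\in E),
\end{align*}
which stays at $S$ with the remaining probability. It is reversible with respect to $\pi$, and it is
lazy, meaning that $P(S,S)\ge\frac12$. For $0<\epsilon<1$ and an initial distribution or
state~$\lambda$, let $\tau_\epsilon(P;\lambda)$ be the least $t\ge0$ for which the total variation
distance $\|\lambda P^t-\pi\|$ is at most $\epsilon$. Put $\tau_\epsilon(P):=\max_S\tau_\epsilon(P;S)$.

For a real function $f$ on subsets of $E$, the variance and the Dirichlet form are
\begin{align*}
  \Var(f)&:=\frac12\sum_{S,T}\pi(S)\pi(T)\bigl(f(S)-f(T)\bigr)^2,\\
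  \calE(f)&:=\frac12\sum_{S,e}\pi(S)P(S,S\oplus e)\bigl(f(S)-f(S\oplus e)\bigr)^2.
\end{align*}
We use the standard spectral bound on mixing time (see, for example,~\cite{DS}) in the following form.

\begin{theorem}\label{thm:spectral}
  Suppose that $\rho\ge2$ and $\Var(f)\le\rho\,\calE(f)$ for all $f$. Then
  \begin{align*}
    \tau_\epsilon(P;\lambda)\le\rho\left(\frac12\ln\sum_S\frac{\lambda(S)^2}{\pi(S)}+\ln\epsilon^{-1}\right).
  \end{align*}
\end{theorem}
\begin{proof}
  By laziness and the hypothesis, the eigenvalues of $P$ on functions of mean zero lie in
  $[0,1-1/\rho]$. With $h=\lambda/\pi$, this gives
  $2\|\lambda P^t-\pi\|\le\|P^t(h-1)\|_{L^2(\pi)}\le \exp(-t/\rho)\|h\|_{L^2(\pi)}$.
  Take $t$ to be the integer part of the stated bound, and use $\exp(1/\rho)\le2$.
\end{proof}

Only one property of the transition probabilities is needed to bound $\rho$.

\begin{lemma}\label{lem:rate}
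  For all $S\subseteq E$ and $e\in E$,
  \begin{align*}
    \sum_{T:\,e\in S\oplus T}\pi(T)\le 4m\,P(S,S\oplus e).
  \end{align*}
\end{lemma}
\begin{proof}
  Adding an edge multiplies $\pi$ either by $p/(1-p)$ or by half of that. If $e\in S\oplus T$, then
  $T\oplus e$ and $S$ agree at $e$, so $\pi(T)\le 2\pi(T\oplus e)\,\pi(S\oplus e)/\pi(S)$.
  The sum is therefore at most $2\pi(S\oplus e)/\pi(S)$. It is also at most $1$.
\end{proof}

\section{Labellings and Even Subgraphs}\label{sec:labels}

For $F\subseteq E$, let $\partial F$ be the set of vertices of odd degree in $(V,F)$, so that
$\partial(F\oplus F')=\partial F\oplus\partial F'$. Call $F$ \emph{even} if $\partial F=\emptyset$.
A \emph{labelling} is a vector $x\in\{0,1,2\}^E$. Define
\begin{align*}
  \supp x:=\{e:x_e\ne0\},\qquad \partial x:=\partial\{e:x_e=1\},\qquad
  \mu(x):=\frac1Z\prod_{e:\,x_e\neq0}\frac p2\prod_{e:\,x_e=0}(1-p),
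\end{align*}
and call $x$ \emph{even} if $\partial x=\emptyset$.

\begin{lemma}\label{lem:count}
  For all $S\subseteq E$ and $A\subseteq V$,
  \begin{align*}
    \sum_{x:\ \supp x=S,\ \partial x=A}\mu(x)\le\pi(S),
  \end{align*}
  with equality when $A=\emptyset$.
\end{lemma}
\begin{proof}
  The terms correspond to the sets $F\subseteq S$ with $\partial F=A$, where $F$ is the set of edges
  labelled~$1$. For $A=\emptyset$ these sets form the cycle space of $(V,S)$, which has
  $2^{|S|-n+\kappa(S)}$ elements. For any other $A$ they form a coset of that space, or there are none.
  Every term equals $Z^{-1}(p/2)^{|S|}(1-p)^{m-|S|}$, which is $\pi(S)/2^{|S|-n+\kappa(S)}$.
\end{proof}

In particular, the restriction of $\mu$ to even labellings is a probability distribution, under which
the support has law $\pi$.

For an edge $e$, let $\calA_e$ be the family of all sets $\{u\}\oplus\{v\}$ in which $u$ is any vertex
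and $v$ is an end of~$e$. Thus $\emptyset\in\calA_e$ and $|\calA_e|\le2n$.

\begin{lemma}\label{lem:order}
  For every even $D\subseteq E$ there is an ordering of $E$ such that, for each edge $e$, the set $B$ of
  edges strictly before $e$ satisfies $\partial(B\cap D)\in\calA_e$.
\end{lemma}
\begin{proof}
  Partition $D$ into cycles. List its edges by walking round these cycles one after another, and put
  the edges outside $D$ last. If $e\in D$, then $B\cap D$ consists of some complete cycles and a path,
  possibly empty, that finishes at an end of $e$. If $e\notin D$, then $B\cap D=D$.
\end{proof}

Fix one such ordering for each even $D$, and call it the \emph{$D$-order}.

\section{Exchanging Labels}\label{sec:exchange}

Let $x$ and $y$ be even labellings, and let $D$ be the set of edges labelled $1$ in exactly one of them.
Then $D$ is even. Go through $E$ in the $D$-order, exchanging the labels of $x$ and $y$ at each edge in
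turn. This transforms $(x,y)$ into $(y,x)$ in $m$ steps. Denote by $(x^e,y^e)$ the pair just before the
exchange at~$e$.

Now draw even labellings $X$ and $Y$ independently from $\mu$, and put $S_e:=\supp X^e$ and
$T_e:=\supp Y^e$.

\begin{lemma}\label{lem:exchange}
  For all $e\in E$ and $S,T\subseteq E$,
  \begin{align*}
    \Pr(S_e=S,\ T_e=T)\le 2n\,\pi(S)\pi(T).
  \end{align*}
\end{lemma}
\begin{proof}
  Fix $e$. The map $(x,y)\mapsto(x^e,y^e)$ exchanges the labels on the set $B$ of edges before $e$ in
  the $D$-order. It has three properties.
  \begin{itemize}
    \item It preserves $\mu(x)\mu(y)$, because $\mu$ is a product over edges.
    \item It is injective. Exchanging labels does not alter $D$, so $(x^e,y^e)$ determines $B$, and a
      second exchange on $B$ restores $(x,y)$.
    \item It gives $\partial x^e=\partial y^e=\partial(B\cap D)\in\calA_e$, because in each labelling the
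      set of edges labelled $1$ changes exactly on $B\cap D$.
  \end{itemize}
  Hence, applying Lemma~\ref{lem:count} to both factors,
  \begin{equation*}
    \Pr(S_e=S,\ T_e=T)\le\sum_{A\in\calA_e}
    \Bigg(\sum_{\substack{\supp x'=S\\ \partial x'=A}}\mu(x')\Bigg)
    \Bigg(\sum_{\substack{\supp y'=T\\ \partial y'=A}}\mu(y')\Bigg)
    \le 2n\,\pi(S)\pi(T).\qedhere
  \end{equation*}
\end{proof}

\begin{lemma}\label{lem:poincare}
  $\Var(f)\le 8nm^2\,\calE(f)$ for all $f$.
\end{lemma}
\begin{proof}
  During the $m$ exchanges, the support of the first labelling travels from $\supp X$ to $\supp Y$.
  The exchange at $e$ moves it from $S_e$ to $S_e\oplus e$ if $e\in S_e\oplus T_e$, and otherwise leaves it
  unchanged. By Cauchy-Schwarz,
  \begin{align*}
    \bigl(f(\supp X)-f(\supp Y)\bigr)^2
    \le m\sum_{e\in E}\mathbf 1\{e\in S_e\oplus T_e\}\bigl(f(S_e)-f(S_e\oplus e)\bigr)^2.
  \end{align*}
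  The sets $\supp X$ and $\supp Y$ are independent with law $\pi$. Taking expectations, and using
  Lemma~\ref{lem:exchange} and then Lemma~\ref{lem:rate}, we obtain
  \begin{align*}
    2\Var(f)&\le 2nm\sum_{S,e}\pi(S)\bigl(f(S)-f(S\oplus e)\bigr)^2\sum_{T:\,e\in S\oplus T}\pi(T)\\
    &\le 8nm^2\sum_{S,e}\pi(S)P(S,S\oplus e)\bigl(f(S)-f(S\oplus e)\bigr)^2
    =16nm^2\,\calE(f).\qedhere
  \end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
  Let $q=2$, $0<p<1$ and $0<\epsilon<1$, and put $L:=m\ln(1-p)^{-1}+\ln\epsilon^{-1}$. Then
  \begin{align}
    \tau_\epsilon(P;\emptyset)\le 8nm^2L.
    \label{eqn:empty}
  \end{align}
  If $\epsilon\le\frac12$, or more generally if $L\ge\ln2$, then also
  \begin{align}
    \tau_\epsilon(P)\le 48nm^2L\le 8n^4m^2L.
    \label{eqn:worst}
  \end{align}
\end{theorem}
\begin{proof}
  By \eqref{eqn:lower}, $\pi(\emptyset)\ge(1-p)^m$, so \eqref{eqn:empty} follows from
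  Theorem~\ref{thm:spectral} and Lemma~\ref{lem:poincare}. The other initial states are treated in
  Appendix~\ref{sec:start}.
\end{proof}

Guo and Jerrum derive their bound $8n^4m^2L$ with the chain started at $\emptyset$, so
\eqref{eqn:empty} already contains what they prove. We include \eqref{eqn:worst} because their definition
of mixing time takes the worst initial state. On that reading some lower bound on $L$ is necessary.
For a single edge on two vertices and $\epsilon=1-p$, we have $\pi(E)=p/(2-p)<1-\epsilon$ and hence
$\tau_\epsilon(P)\ge1$, whereas $L\to0$ as $p\to0$.

\appendix

\section{Arbitrary initial states}\label{sec:start}

Here we prove \eqref{eqn:worst}. Its second inequality holds because $n\ge2$. For the first, put
$\rho=8nm^2$ and assume $L\ge\ln2$. If $p\ge\frac12$, then $p/2\ge(1-p)^2$, so \eqref{eqn:lower} gives
$\pi(S)\ge(1-p)^{2m}$ for every $S$. Theorem~\ref{thm:spectral} and Lemma~\ref{lem:poincare} then give
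$\tau_\epsilon(P)\le\rho L$.

Suppose that $p<\frac12$. Adding an edge now always decreases $\pi$, so a step of $P$ from $S$ can be
carried out by choosing $e$ uniformly and doing one of the following.
\begin{itemize}
  \item With probability $\frac12$, \emph{clear} $e$: move to $S\setminus\{e\}$.
  \item With probability $p$, \emph{offer} $e$: if it is absent, insert it with probability
    $\frac{\pi(S\oplus e)}{2p\,\pi(S)}\le\frac1{2(1-p)}\le1$.
  \item Otherwise, stay idle.
\end{itemize}
Run the chain from any state for $t_0=\lceil2m\ln(2m/\epsilon)\rceil$ steps. Every edge is cleared or
offered at least once, except with probability at most $m(1-\frac1{2m})^{t_0}\le\epsilon/2$. Let
$\lambda$ be the law at time $t_0$ conditional on this event. It is within $\epsilon/2$ of the
unconditional law.

An edge can be present under $\lambda$ only if its last non-idle step was an offer. Given the chosen
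edges and the set of idle steps, the non-idle steps are offers independently, each with probability
$p/(p+\frac12)\le2p$. Hence $\lambda(S)\le(2p)^{|S|}$, and by \eqref{eqn:lower},
\begin{align*}
  \sum_S\frac{\lambda(S)^2}{\pi(S)}\le(1-p)^{-m}\sum_S(8p)^{|S|}
  =\left(\frac{1+8p}{1-p}\right)^m\le(1-p)^{-9m}.
\end{align*}
Theorem~\ref{thm:spectral} yields
$\tau_{\epsilon/2}(P;\lambda)\le\rho(\frac92L+\ln2)\le\frac{11}2\rho L$.
Since $\ln(2m)\le m$, we also have $t_0\le3m^2+2mL\le7m^2L\le\frac12\rho L$. Adding the two times gives
$\tau_\epsilon(P)\le6\rho L=48nm^2L$. \qed

\end{document}
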